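\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{statement}[theorem]{Statement}
\DeclareMathOperator{\Pf}{Pf}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\wt}{\widetilde}
\newcommand{\eps}{\varepsilon}

\title{On a discrete analog of the $A^{(2)}_{2N}$ Toda system\\
and its B\"acklund transformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}\maketitle

\noindent\hrulefill\par
\noindent{\bf Abstract.} Adler's discrete Tzitzeica equation is extended to a
sequence of scalar Pfaffian equations on the square lattice. The $N$-th
equation tends to the twisted affine Toda system $A^{(2)}_{2N}$ and has a Lax
pair of order $2N+1$. Each equation is a reduction of a 3D-consistent
quad-equation in a symplectic space. This gives B\"acklund transformations,
their permutability and an algebraic superposition formula. The case $N=1$
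answers a question posed by Adler.\medskip

\noindent Keywords: Tzitzeica equation, affine Toda system, Moutard equation,
B\"acklund transformation, 3D-consistency
\par\noindent\hrulefill

%-------------------------------------------------------------------------------
\section{Introduction}

The Tzitzeica equation $H_{xy}=e^H-e^{-2H}$ is the case $N=1$ of the Toda
system of type $A^{(2)}_{2N}$ \cite{MOP}:
\begin{equation}\label{Toda}
\begin{gathered}
 H^{(j)}_{xy}=e^{H^{(j)}-H^{(j-1)}}-e^{H^{(j+1)}-H^{(j)}},\quad j=1,\dots,N,\\
 H^{(0)}=0,\quad H^{(N+1)}=-H^{(N)}.
\end{gathered}
\end{equation}
Bobenko and Schief \cite{BS} discretized the Tzitzeica equation by a system with
three fields. Adler \cite{A} showed that one field is enough:
\begin{equation}\label{dTz}
 hh_{12}(c^{-1}h_1h_2-h_1-h_2)+h_{12}+h-c=0.
\end{equation}
Here $h=h(n)$, $n\in\mathbb Z^2$, and a subscript $i$ on a lattice function
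stands for the shift $T_i:n\to n+e_i$. He found a $3\times3$ Lax pair and a
continuous symmetry of (\ref{dTz}). He also asked for its B\"acklund
transformations, and suggested that their commutativity should be some form of
3D-consistency.

The closest later result is due to Adler and Postnikov \cite{AP2}. They
constructed the Darboux transformation and its superposition principle for the
discrete Sawada--Kotera lattices. This covers the spectral problem of
(\ref{dTz}) along one lattice direction. A degeneration of (\ref{dTz}) was
studied by Mikhailov and Xenitidis \cite{MX}. Xenitidis \cite{X} found two
higher analogs of (\ref{dTz}), which are overdetermined systems with one free
function in each direction, whereas (\ref{Toda}) has $N$. Other related
discretizations are the multicomponent systems attached to Cartan matrices
\cite{GHY,HK} and the polynomial reductions of the discrete BKP equation
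\cite{FN}.

Our aim is to extend (\ref{dTz}) to a single scalar equation for every system
(\ref{Toda}), and to solve Adler's problem for the whole sequence. We work over
$\mathbb C$, assume that $h$ has no zeros, and put
\[
 \alpha=\alpha^{(1)}=\frac{c-1}2,\quad \beta=\alpha^{(2)}=\frac{c+1}2,\qquad
 c\ne0,\pm1.
\]
Consider the discrete Moutard equation
\begin{equation}\label{M}
 \phi_{12}-\phi=h(\phi_2-\phi_1).
\end{equation}
Its solution in a rectangle is uniquely determined by arbitrary values on one
row and one column (the Goursat data). Let $s(k)=\operatorname{sgn}k$ for odd
$k$ and $s(k)=0$ for even $k$. For $a\in\mathbb Z^2$, let $\omega(a,\cdot)$ be
the solution with the data
\[
 \omega(a,a+ke_i)=\alpha^{(i)}s(k),\quad k\in\mathbb Z,\quad i=1,2.
\]
Given $n$, write $p^k=n+ke_1$ and $p^{-k}=n+ke_2$ for $k\ge0$, and define
\[
 P^{(m)}(n)=\Pf\begin{pmatrix}0&\mathbf 1^T\\
  -\mathbf 1&\bigl(\omega(p^i,p^j)\bigr)_{i,j=-m}^m\end{pmatrix},
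\]
where $\mathbf 1$ is the column of ones. We will see that the matrix is
skew-symmetric. The equation to be studied is
\begin{equation}\label{E}
 P^{(N+1)}=0.
\end{equation}
It relates the values of $h$ on an $(N+1)\times(N+1)$ stencil. We call $h$
{\em regular} if $P^{(N)}$ vanishes nowhere. For $N=1$ this means $h\ne c$.

\begin{theorem}\label{th}
Let $N\ge1$.
\begin{enumerate}
\item Equation (\ref{E}) coincides with (\ref{dTz}) for $N=1$. For every $N$,
its continuous limit is the system (\ref{Toda}).
\item For regular $h$, equation (\ref{E}) is equivalent to a zero curvature
condition for $(2N+1)\times(2N+1)$ matrices with a spectral parameter.
\item If $h$ is a regular solution and $\phi$ is a wave function without zeros,
then
\begin{equation}\label{BT}
 \wt h=h\,\frac{\phi_1\phi_2}{\phi\,\phi_{12}}
\end{equation}
is a solution. These transformations commute, and their iterations are given by
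Pfaffians with entries local in $h$ and the wave functions.
\item Every regular solution has the form $h=c/\br{X_1,X_2}$, where $X$ belongs
to an invariant reduction of the 3D-consistent equation
\begin{equation}\label{V}
 X_{ij}=X+\frac{\alpha^{(i)}+\alpha^{(j)}}{\br{X_i,X_j}}(X_j-X_i),\qquad
 \br{X,X_i}=\alpha^{(i)},
\end{equation}
in a symplectic space of dimension $2N+2$.
\end{enumerate}
\end{theorem}

Formula (\ref{BT}) is the discrete Moutard transformation of Nimmo and Schief
\cite{NS}, and Pfaffian formulas for iterated Moutard transformations are known
\cite{AN,D}. Specializing this transformation by a wave function is classical
for the continuous Tzitzeica equation \cite{RS}. What we prove is that it
preserves (\ref{E}) and that superposition needs no summation. Equation
(\ref{V}) is a skew-symmetric counterpart of the Moutard nets in quadrics
\cite{BSu}. In dimension two it describes the transformations of centroaffine
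polygons \cite{AFT}.

Section \ref{s:lim} contains the continuous limit. The vector form is derived
in Section \ref{s:net} and the Lax pair in Section \ref{s:lin}. Section
\ref{s:BT} completes the proof of the theorem, and Section \ref{s:sym} extends
the continuous symmetry of (\ref{dTz}) to all $N$.

%-------------------------------------------------------------------------------
\section{Riemann function and continuous limit}\label{s:lim}

The change $\psi=(-1)^{n_2}\phi$ turns (\ref{M}) into
\begin{equation}\label{M+}
 \psi_{12}+\psi=h(\psi_1+\psi_2).
\end{equation}
The Riemann function $r(a,\cdot)$ is the solution of (\ref{M+}) equal to $1$ on
the row and the column through $a$.

\begin{statement}
One has $r(a,b)=r(b,a)$ and $\omega(a,b)=-\omega(b,a)$.
\end{statement}
\begin{proof}
Any two solutions of (\ref{M+}) satisfy
\[
 (T_2-1)(\psi\chi_1-\psi_1\chi)+(T_1-1)(\psi\chi_2-\psi_2\chi)=0.
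\]
Take $\psi=r(a,\cdot)$, $\chi=r(b,\cdot)$ and sum over the rectangle with
opposite corners $a,b$. On each side one of the functions equals $1$, so the
boundary sums telescope. The result is $2(\psi(b)-\chi(a))=0$.

Next, let $b-a=(k,l)$ and choose signs $\sigma,\sigma'$ with $\sigma k\ge0$,
$\sigma'l\ge0$. Then
\begin{equation}\label{wr}
 2\omega(a,b)=\sigma\alpha\bigl((-1)^lr(a,b)-(-1)^{k+l}\bigr)
  +\sigma'\beta\bigl(1-(-1)^lr(a,b)\bigr),
\end{equation}
because both sides solve the same Goursat problem for (\ref{M}) in the
quadrant. Interchanging $a$ and $b$ reverses both signs.
\end{proof}

Thus $\omega$ solves (\ref{M}) in each argument. Let $W$ be the vector space
spanned by a symbol $o$ and symbols $[a]$, $a\in\mathbb Z^2$, subject to the
relations which say that $a\mapsto[a]$ solves (\ref{M}). The formulas
\[
 \br{o,[a]}=1,\qquad \br{[a],[b]}=\omega(a,b)
\]
define a skew form on $W$. For a lattice rectangle $R$, let $W_R$ be the span of
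$o$ and all $[a]$, $a\in R$. It has a basis consisting of $o$ and the points of
any one row and one column of $R$. Hence $P^{(m)}(n)$ is the Pfaffian of the
form on $W_R$ for the square $R=n+[0,m]^2$.

Put $\{i,j\}=\br{[p^i]-[n],[p^j]-[n]}$ for $i,j\ne0$. Then
$P^{(m)}=(-1)^m\Pf(\{i,j\})$. Solving (\ref{M}) on four cells, we find, with
$g=1/h$,
\begin{equation}\label{low}
\begin{gathered}
 \{-2,-1\}=-c-1,\quad \{-1,1\}=1-cg,\quad \{1,2\}=c-1,\\
 \{-1,2\}=c(1-gg_1),\quad \{-2,1\}=-c(1-gg_2),\\
 \{-2,2\}=c\bigl(g_1g_2(g+g_{12})-g_1-g_2\bigr).
\end{gathered}
\end{equation}
Therefore $P^{(1)}=cg-1$ and
\[
 P^{(2)}=1+c\bigl(g_1g_2(g+g_{12})-g_1-g_2\bigr)-c^2gg_1g_2g_{12}.
\]
Multiplication by $hh_1h_2h_{12}/c$ gives the left hand side of (\ref{dTz}).

For general $N$, the corner value $g(n+Ne_1+Ne_2)$ occurs only in the entry
$\omega(p^{-N-1},p^{N+1})$, whose cofactor is $-P^{(N)}$. Solving (\ref{M})
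along the top row of cells and then down the last column shows that this entry
is affine in the corner value. The coefficient is $\pm c$ times a product of
other values of $g$. So (\ref{E}) determines the corner value when
$P^{(N)}\ne0$, and its initial data in a quadrant are $N$ rows and $N$ columns
of values of $h$.

We turn to the continuous limit. For a smooth function $U(x,y)$, put
$D^{(-1)}=D^{(0)}=1$ and consider the recurrence
\begin{equation}\label{D}
 D^{(j+1)}D^{(j-1)}=D^{(j)}D^{(j)}_{xy}-D^{(j)}_xD^{(j)}_y-U(D^{(j)})^2 .
\end{equation}
We work where $D^{(1)},\dots,D^{(N)}\ne0$. The functions defined by
$e^{H^{(j)}}=(-1)^jD^{(j)}/D^{(j-1)}$ satisfy the differential equations in
(\ref{Toda}), with $H^{(0)}=0$ and $e^{H^{(1)}}=U$. The remaining condition
$H^{(N+1)}=-H^{(N)}$ becomes
\[
 D^{(N+1)}+D^{(N-1)}=0.
\]
This is the system (\ref{Toda}) written as one equation for $U$.

\begin{statement}\label{st:lim}
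Let
\[
 h(n)=1+\frac{\eps^2}2U(x+\eps n_1,y+\eps n_2),\qquad
 c=1+\frac12\binom{2N}{N}^{-2}\eps^{4N+2}.
\]
Then, at $n=0$ and as $\eps\to+0$,
\begin{align*}
 P^{(N+1)}&=\pm2^{-N-1}\eps^{(N+1)(N+2)}\bigl(D^{(N+1)}+D^{(N-1)}+O(\eps)\bigr),\\
 P^{(N)}&=\pm2^{-N}\eps^{N(N+1)}\bigl(D^{(N)}+O(\eps)\bigr).
\end{align*}
\end{statement}
\begin{proof}
{\em Step 1: differences of the Riemann function.} Let $d_i=(T_i-1)/\eps$.
Denote by $R_{lk}(x,y,\eps)$ the result of applying $d_2^l$ in $a$ and $d_1^k$
in $b$ to $r(a,b)$, evaluated at $a=b=0$. Then $R_{l0}=\delta_{l0}$. Equation
(\ref{M+}) reads $d_1d_2\psi=U(\psi+\frac\eps2d_1\psi+\frac\eps2d_2\psi)$. By
induction,
\[
 d_1d_2^l\psi=B_l\,d_1\psi+\sum_{j\le l}A_{lj}\,d_2^j\psi
\]
with coefficients smooth in $(x,y,\eps)$. For $\eps=0$ and $l\ge1$, this is the
identity $\partial_x\partial_y^l\psi=\partial_y^{l-1}(U\psi)$. Apply the formula
to the first argument of $r$. The term with $B_l$ drops out, since $r(a,b)=1$
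when $a,b$ lie in one row. We obtain
\[
 d_1R_{lk}=R_{l,k+1}+\sum_{j\le l}A_{lj}(R_{jk}+\eps R_{j,k+1}).
\]
By induction on $k$, all $R_{lk}$ are smooth at $\eps=0$. Their limits satisfy
\begin{align*}
 \partial_xR_{lk}&=R_{l,k+1}+UR_{l-1,k}+(\text{a combination of the rows }j<l-1),\\
 \partial_yR_{lk}&=R_{l+1,k}+UR_{l,k-1}+(\text{a combination of the columns }j<k-1),
\end{align*}
where the second line follows by symmetry.

Let $D=\det(R_{lk})_{l,k=0}^j$ at $\eps=0$. Then $D_x$ is obtained by replacing
column $j$ with column $j+1$, and $D_y$ by the same replacement of rows. Making
both replacements gives $D_{xy}-UD$. The Jacobi determinant identity now yields
(\ref{D}), so that $D=D^{(j)}$.

{\em Step 2: the Pfaffian.} Let $m=N$ or $N+1$. Pass to the basis
\[
 Y^k=[p^k],\qquad Z^l=(-1)^l(2[p^{-l}]+\beta o),\qquad 0\le k,l\le m.
\]
This multiplies $P^{(m)}$ by $\pm2^m\beta$. By (\ref{wr}),
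\begin{gather*}
 \br{Y^k,Y^{k'}}=\alpha s(k'-k),\qquad \br{Z^l,Z^{l'}}=-4\beta s(l'-l),\\
 \br{Z^l,Y^k}=c\,r(p^{-l},p^k)-\alpha(-1)^k.
\end{gather*}
Let $\Delta$ be the forward difference in the upper index, and put
\[
 \widehat Y^k=\eps^{-k-m+1/2}\Delta^kY^0,\qquad
 \widehat Z^l=\eps^{-l+m-1/2}\Delta^lZ^0.
\]
This change multiplies the Pfaffian by $\eps^{-m(m+1)}$. With
$\varkappa=\alpha\eps^{2-4m}$, which is bounded, the brackets become
\begin{gather*}
 \br{\widehat Y^i,\widehat Y^j}=\varkappa\,\eps^{2m-1-i-j}C_{ij},\qquad
 \br{\widehat Z^i,\widehat Z^j}=-4\beta\,\eps^{2m-1-i-j}C_{ij},\\
 \br{\widehat Z^l,\widehat Y^k}=R_{lk}+O(\eps).
\end{gather*}
Here $C_{ij}=\bigl((T^{-1}-1)^i(T-1)^js\bigr)(0)=-C_{ji}$, and $T$ shifts the
argument of $s$. In the first line only the pair $m-1,m$ survives in the limit.
The function $f=(2-T-T^{-1})^{m-1}s$ is odd, and $s(k+1)-s(k-1)=2\delta_{k0}$.
Hence
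\[
 C_{m-1,m}=f(1)=\tfrac12\bigl(f(1)-f(-1)\bigr)=\binom{2m-2}{m-1}.
\]
A nonzero term of the limiting Pfaffian contains either both of the surviving
entries or neither. The Pfaffian therefore equals
\begin{equation}\label{lim}
 \pm\Bigl(D^{(m)}+4\varkappa\binom{2m-2}{m-1}^2D^{(m-2)}\Bigr)+O(\eps).
\end{equation}
The coefficient of $D^{(m-2)}$ is $1$ for $m=N+1$ and $O(\eps^4)$ for $m=N$.
\end{proof}

The same computation shows that regular solutions exist. Take $U=1$, so that
all $D^{(j)}=\pm1$, and regard $\varkappa$ in (\ref{lim}) with $m=N+1$ as an
unknown. The implicit function theorem gives regular constant solutions of
(\ref{E}) for infinitely many $c$. The set of such $c$ is constructible, so it
omits at most finitely many values.

%-------------------------------------------------------------------------------
\section{Moutard nets in a symplectic space}\label{s:net}

Let $E$ be a vector space with a skew form and a marked vector $o$. A {\em net}
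with potential $h$ is a solution $X:\mathbb Z^2\to E$ of (\ref{M}) such that
\[
 \br{o,X}=1,\qquad \br{X,X_i}=\alpha^{(i)}.
\]
An example is $X(n)=[n]$ in $W$. Pairing (\ref{M}) with $X_1$ gives
$h\br{X_1,X_2}=\alpha+\beta=c$, so a net satisfies (\ref{V}). Conversely, the
formula for $X_{ij}$ in (\ref{V}) implies $\br{X_i,X_{ij}}=\alpha^{(j)}$ and
$\br{X_j,X_{ij}}=\alpha^{(i)}$, and it preserves $\br{o,X}=1$.

We call $X$ an {\em $N$-net} if $E$ is symplectic of dimension $2N+2$ and
\begin{equation}\label{red}
 \br{X(n),X(n+ke_i)}=\alpha^{(i)}s(k),\qquad 1\le k\le N+1.
\end{equation}
This is the reduction mentioned in Theorem \ref{th}.

\begin{statement}\label{st:net}
The potential of any $N$-net solves (\ref{E}). Every regular solution of
(\ref{E}) is the potential of an $N$-net, and then
$o,X(p^{-N}),\dots,X(p^N)$ is a basis of $E$ for each $n$.
\end{statement}
\begin{proof}
Call the squares $q(n)=n+[0,N]^2$ small and the squares $Q(n)=n+[0,N+1]^2$
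large. If $X$ is an $N$-net and $a,b$ lie in a large square, then
$\br{X(a),X(b)}=\omega(a,b)$, since the Goursat data agree in that square. So
$P^{(N+1)}$ is the Gram Pfaffian of $2N+4$ vectors in a space of dimension
$2N+2$, and it vanishes.

Now let $h$ be a regular solution. Each $W_q$ is symplectic of dimension
$2N+2$, and the form on each $W_Q$ has rank exactly $2N+2$. Hence, for
$q\subset Q$, the natural map from $W_q$ to the quotient of $W_Q$ by the kernel
of the form is an isomorphism.

For adjacent small squares $q,q'$, consider the skew-orthogonal projection
$W_q\to W_{q'}$. It fixes $o$ and the common points. For any $Q$ containing $q$
and $q'$, it coincides with the identification through the quotient of $W_Q$.
Therefore these projections are isometries, opposite projections are mutually
inverse, and the composition around the four small squares in $Q$ is the
identity. They identify all $W_q$ with one symplectic space $E$.

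The image $X(a)$ of $[a]$ does not depend on the small square containing $a$.
Every cell lies in a small square, which gives (\ref{M}). Every segment of
length $N+1$ lies in a large square, which gives (\ref{red}).
\end{proof}

For $N=1$ there is a planar picture. Choose coordinates with $X=(1,\xi,z)$,
$\xi\in\mathbb C^2$, and $\br{X,X'}=z'-z+\det(\xi,\xi')$. Then all
quadrilaterals of the net $\xi$ have parallel diagonals. Condition (\ref{red})
says that three consecutive vertices in the direction $i$ always span a triangle
of area $\alpha^{(i)}$.

%-------------------------------------------------------------------------------
\section{Linear problems}\label{s:lin}

From now on, spectral parameters are different from $\pm\alpha,\pm\beta$. For a
net $X$, consider the following system for a vector $\Phi$ and a scalar $\phi$:
\begin{equation}\label{L}
 \Phi_i-\Phi=\phi_iX-\phi X_i,\qquad \br{o,\Phi}=\phi,\qquad
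 \br{X,\Phi}=\lambda\phi.
\end{equation}
Pairing the first equation with $X_i$ and with $X$ gives
\begin{equation}\label{step}
 \br{X_i,\Phi}=(\lambda+\alpha^{(i)})\phi_i,\qquad
 \br{X,\Phi_i}=(\lambda-\alpha^{(i)})\phi.
\end{equation}

\begin{statement}\label{st:L}
Any vector $\Phi$ satisfying $\br{X-\lambda o,\Phi}=0$ at one point extends to a
unique solution of (\ref{L}). The function $\phi$ solves (\ref{M}).
\end{statement}
\begin{proof}
The first formula (\ref{step}) determines $\phi_i$, and then $\Phi_i$. The
result satisfies $\br{o,\Phi_i}=\phi_i$ and $\br{X_i,\Phi_i}=\lambda\phi_i$. The
second formula gives the inverse step. It remains to check one cell. We have
\begin{align*}
 \br{X_{12},\Phi_1}
 &=\lambda\phi+h\bigl((\lambda+\beta)\phi_2-(\lambda+\alpha)\phi_1\bigr)
   +h(\alpha-\beta)\phi_1+\beta\phi\\
 &=(\lambda+\beta)\bigl(\phi+h(\phi_2-\phi_1)\bigr).
\end{align*}
Similarly, $\br{X_{12},\Phi_2}=(\lambda+\alpha)(\phi+h(\phi_2-\phi_1))$. So both
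paths give the value of $\phi_{12}$ prescribed by (\ref{M}). The two values of
$\Phi_{12}$ differ by
$(\phi_2-\phi_1)(X_{12}-X)-(\phi_{12}-\phi)(X_2-X_1)=0$.
\end{proof}

Let us eliminate $X$. Suppose that (\ref{red}) holds. Sum the first equation
(\ref{L}) from $n$ to $n+ke_i$ and pair the result with $X(n+ke_i)$. The
intermediate values of $\phi$ cancel, because $s(j+1)=s(j-1)$ for $j\ge1$. For
$0\le k\le N+1$ we get
\begin{equation}\label{star}
 \br{X(n+ke_i),\Phi(n)}
 =(\lambda+\alpha^{(i)})\phi(n+ke_i)-\alpha^{(i)}s(k+1)\phi(n).
\end{equation}
Now let $h$ be any regular function. Introduce a symbol $*$ with
$\br{o,*}=\phi(n)$ and with $\br{[n+ke_i],*}$ equal to the right hand side of
(\ref{star}). Write $\Pf(\dots)$ for the Pfaffian of the matrix of brackets. The
scalar linear problem consists of (\ref{M}) and
\begin{equation}\label{S}
\begin{aligned}
 \Pf(o,[p^{-N}],\dots,[p^{N+1}],*)&=0,\\
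 \Pf(o,[p^{-N-1}],\dots,[p^N],*)&=0.
\end{aligned}
\end{equation}
Its solutions are the {\em wave functions}. The coefficients of $\phi(p^{N+1})$
and $\phi(p^{-N-1})$ are $\pm(\lambda+\alpha^{(i)})P^{(N)}\ne0$. Together with
(\ref{M}), the first and the second equation (\ref{S}) therefore define matrices
$L$ and $M$, rational in $\lambda$ and the values of $h$, such that
\[
 \Psi_1=L\Psi,\quad \Psi_2=M\Psi,\qquad
 \Psi=\bigl(\phi(p^{-N}),\dots,\phi(p^N)\bigr)^T.
\]

\begin{statement}\label{st:Lax}
A regular function $h$ solves (\ref{E}) if and only if $L_2M=M_1L$ for all
$\lambda$. In this case the wave functions are exactly the components $\phi$ of
the solutions of (\ref{L}) for the corresponding $N$-net.
\end{statement}
\begin{proof}
Let $h$ be a solution and $X$ its $N$-net. For a solution of (\ref{L}), the
expressions (\ref{S}) are Gram Pfaffians of $2N+4$ vectors in $E$, so they
vanish. The solutions of (\ref{L}) form a space of dimension $2N+1$. By
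(\ref{star}), $\Psi(n)$ determines the brackets of $\Phi(n)$ with a basis of
$E$. Hence $\Phi\mapsto\Psi(n)$ is bijective for every $n$. This gives
$L_2M=M_1L$, the invertibility of $L$ and $M$, and the last assertion.

Conversely, assume the zero curvature condition and use the net $X(a)=[a]$ in
$W$, which satisfies (\ref{red}). Fix $n$ and put $n'=n+e_2$, $q=q(n)$. Take any
$w\in W_q$ with $\br{[n']-\lambda o,w}=0$, and solve (\ref{L}) with
$\Phi(n')=w$. Then $\Phi(n)\in W_q$. Both equations (\ref{S}) hold at $n$, since
they involve linearly dependent vectors. The last component of
$L_2M\Psi=M_1L\Psi$ then says that the first equation (\ref{S}) holds at $n'$.

Let $R=n'+[0,N+1]\times[0,N]$. By regularity, the kernel of the form on $W_R$ is
spanned by one vector $v$. Expanding the Pfaffian along its last column, we see
that the equation at $n'$ means $\br{v,w}=0$. For two different values of
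$\lambda$, the admissible vectors $w$ fill two different hyperplanes of $W_q$.
Hence $v$ is skew-orthogonal to $W_q+W_R=W_{Q(n)}$, and $P^{(N+1)}(n)=0$.
\end{proof}

For $N=1$, put $\psi=(-1)^{n_2}\phi$, $\mu=(\lambda-\alpha)/(\lambda+\alpha)$
and $\nu=(\beta-\lambda)/(\beta+\lambda)$. By (\ref{low}), equations (\ref{S})
become
\begin{equation}\label{N1}
\begin{aligned}
 (h-c)(\psi_{11}-\psi)&=c(h-h_1^{-1})(\psi_1-\mu\psi)+h(c-\mu)(\psi_2-\nu\psi),\\
 (h-c)(\psi_{22}-\psi)&=c(h-h_2^{-1})(\psi_2-\nu\psi)+h(c-\nu)(\psi_1-\mu\psi),
\end{aligned}
\end{equation}
where $(c-\mu)(c-\nu)=c^2-1$. This is the linear problem of \cite{A}, with
$\psi_{12}$ eliminated by (\ref{M+}).

%-------------------------------------------------------------------------------
\section{B\"acklund transformations and 3D-consistency}\label{s:BT}

\begin{statement}\label{st:BT}
Let $X$ be a net and let $(\Phi,\phi)$ solve (\ref{L}), where $\phi$ has no
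zeros. Then $\wt X=\Phi/\phi$ is a net with the potential (\ref{BT}). If $X$ is
an $N$-net, then so is $\wt X$, and $\wt h$ solves (\ref{E}).
\end{statement}
\begin{proof}
Equations (\ref{L}) and (\ref{step}) give $\br{o,\wt X}=1$,
$\br{X,\wt X}=\lambda$, $\br{\wt X,\wt X_i}=\alpha^{(i)}$ and
\begin{equation}\label{side}
 \wt X_i-X=\frac{\phi}{\phi_i}(\wt X-X_i),\qquad
 \frac\phi{\phi_i}=\frac{\lambda+\alpha^{(i)}}{\br{X_i,\wt X}}.
\end{equation}
Put $Y=(\phi_1-\phi_2)\wt X+\phi_2X_1-\phi_1X_2$. By (\ref{side}),
$\phi_1\phi_2(\wt X_2-\wt X_1)=\phi Y$. By (\ref{L}) and (\ref{M}),
$\Phi_{12}=\Phi+h(\phi_2X_1-\phi_1X_2)$, so that
$\phi_{12}(\wt X_{12}-\wt X)=hY$. This proves (\ref{BT}).

It remains to check (\ref{red}). Number the vertices of a line in the direction
$i$ by an upper index, and write (\ref{side}) as
\[
 \wt X^{j+1}-f^j\wt X^j=X^j-f^jX^{j+1},\qquad f^j\ne0.
\]
Let $k\ge2$ and suppose that (\ref{red}) holds on both lines for all distances
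less than $k$. Take the bracket of the relations with $j=0$ and $j=k-1$. The
terms with distance $k-1$ cancel. Since $s(k-2)=s(k)$, what remains is
\begin{equation}\label{prop}
 f^0\bigl(\br{\wt X^0,\wt X^k}-\alpha^{(i)}s(k)\bigr)
 =f^{k-1}\bigl(\br{X^0,X^k}-\alpha^{(i)}s(k)\bigr).
\end{equation}
Induction on $k$ and Statement \ref{st:net} finish the proof.
\end{proof}

The transformation depends on $\lambda$ and on the $2N$ ratios of the components
of $\Psi$ at one point. For $N=1$ it says that
$h\psi_1\psi_2/(\psi\psi_{12})$ solves (\ref{dTz}) whenever $\psi$ is a solution
of (\ref{M+}), (\ref{N1}) without zeros.

Now let $(\Phi^a,\phi^a)$, $a=1,\dots,k$, solve (\ref{L}) for one $N$-net $X$,
with parameters $\lambda^a$ such that $\lambda^a+\lambda^b\ne0$ for $a\ne b$.
Upper indices are labels here. Define a skew-symmetric matrix by
\[
 \Omega^{0a}=\phi^a,\qquad
 \Omega^{ab}=\frac{\br{\Phi^a,\Phi^b}}{\lambda^a+\lambda^b}.
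\]
Let $\tau^{(j)}$ be its Pfaffian on the indices $1,\dots,j$ for even $j$, and on
$0,1,\dots,j$ for odd $j$.

For regular $h$ the entries are local. Indeed, the identity
\[
 \Pf\bigl(o,X(p^{-N}),\dots,X(p^N),\Phi^a,\Phi^b\bigr)=0
\]
contains $\br{\Phi^a,\Phi^b}$ with the coefficient $P^{(N)}$, and the other
brackets are given by $\omega$, (\ref{L}) and (\ref{star}). For example, if
$N=1$ and
$J^{a,i}=(\lambda^a+\alpha^{(i)})\phi^a_i-(\lambda^a-\alpha^{(i)})\phi^a$, then
\[
 (\lambda^a+\lambda^b)\Omega^{ab}=(\lambda^b-\lambda^a)\phi^a\phi^b
 +\frac h{h-c}\bigl(J^{a,2}J^{b,1}-J^{a,1}J^{b,2}\bigr).
\]

\begin{statement}\label{st:perm}
Suppose that $\phi^1,\phi^2,\Omega^{12}$ have no zeros, and let
$X^a=\Phi^a/\phi^a$. Then
\begin{equation}\label{NSP}
 X^{12}=X+\frac{\lambda^1+\lambda^2}{\br{X^1,X^2}}(X^2-X^1)
\end{equation}
is both a transform of $X^1$ with parameter $\lambda^2$ and a transform of $X^2$
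with parameter $\lambda^1$. If $\tau^{(1)},\dots,\tau^{(k)}$ have no zeros, then
$k$ successive transformations give the solution
\[
 h\,\frac{\tau_1\tau_2}{\tau\,\tau_{12}},\qquad \tau=\tau^{(k)},
\]
of (\ref{E}). This expression does not depend on the order of the wave
functions.
\end{statement}
\begin{proof}
Equations (\ref{L}) and (\ref{step}) imply
\begin{equation}\label{dO}
 \Omega^{ab}_i-\Omega^{ab}=\phi^a_i\phi^b-\phi^a\phi^b_i,\qquad a,b\ge1.
\end{equation}
Put $\wt X=X^1$ and, for $a\ge2$,
\[
 \wt\phi^a=\Omega^{1a}/\phi^1,\qquad
 \wt\Phi^a=\Phi^a+\wt\phi^aX-\phi^a\wt X.
\]
This pair solves (\ref{L}) for the net $\wt X$ with parameter $\lambda^a$. The
two scalar conditions follow from $\br{X,\wt X}=\lambda^1$ and
$\br{\wt X,\Phi^a}=(\lambda^1+\lambda^a)\wt\phi^a$. The difference of the two
sides of the vector equation is
\[
 (\phi^a_i-\wt\phi^a)(X-\wt X_i)+(\wt\phi^a_i-\phi^a)(X_i-\wt X),
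\]
which vanishes by (\ref{side}) and (\ref{dO}). The net $\wt\Phi^2/\wt\phi^2$
equals (\ref{NSP}), and this formula is symmetric in the labels $1,2$. This
proves the first assertion.

The same brackets give
\[
 \wt\Omega^{ab}=\Omega^{ab}+\wt\phi^a\phi^b-\phi^a\wt\phi^b.
\]
It follows that $\tau^{(j)}$ is $\phi^1$ times the corresponding Pfaffian for
the transformed solutions with labels $2,\dots,j$. For odd $j$, this is the
Schur complement formula for the block with indices $0,1$. For even $j$, one
adds multiples of the first row and column to the others. Induction and
(\ref{BT}) give the required formula. Reordering the wave functions can change
only the sign of $\tau$.
\end{proof}

The transformation (\ref{side}) and the superposition formula (\ref{NSP}) both
have the form (\ref{V}). This allows us to treat all directions equally.

\begin{statement}\label{st:3D}
Let $\alpha^{(1)},\dots,\alpha^{(d)}$ be nonzero numbers with distinct squares.
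Equation (\ref{V}) with $\br{o,X}=1$ is 3D-consistent. Let $E$ be symplectic of
dimension $2N+2$, let the initial data on the axes of $\mathbb Z_{\ge0}^d$
satisfy (\ref{red}), and suppose that no denominator in (\ref{V}) vanishes. Then
(\ref{red}) holds on every lattice line. On every plane with directions $i,j$,
the function $h=(\alpha^{(i)}+\alpha^{(j)})/\br{X_i,X_j}$ solves (\ref{E}) with
\[
 c=\frac{\alpha^{(j)}+\alpha^{(i)}}{\alpha^{(j)}-\alpha^{(i)}}.
\]
\end{statement}
\begin{proof}
In any one plane, the normalization $\alpha^{(j)}-\alpha^{(i)}=1$ is achieved by
rescaling the form and $o$. Given $X,X_1,X_2,X_3$, solve (\ref{L}) on the cell
with directions $1,2$, taking $\lambda=\alpha^{(3)}$, $\Phi=X_3$ and $\phi=1$ at
the initial vertex. By (\ref{side}), the vectors $\wt X$ satisfy (\ref{V}) on
the four side faces of the cube. By Statement \ref{st:BT}, they satisfy it on
the top face. This is 3D-consistency, and as usual it implies consistency in any
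dimension \cite{BSu}. Formula (\ref{prop}) carries (\ref{red}) from a line to
its parallel neighbors. It remains to apply the first part of Statement
\ref{st:net}, whose proof involves only one large square.
\end{proof}

Theorem \ref{th} is proved.

%-------------------------------------------------------------------------------
\section{Continuous symmetries}\label{s:sym}

Let $X$ be the $N$-net of a regular solution. We regard each row of $X$ as a
sequence, write $T=T_1$, and identify operators with infinite matrices. A star
now denotes transposition. Put
\[
 \nabla=T^{-1}-T,\qquad S=T+T^3+T^5+\dots
\]
Then $S=\nabla^{-1}$ in the ring of Laurent series in $T$, and
$S^*=-\nabla^{-1}$ in the ring of Laurent series in $T^{-1}$. By (\ref{red}),
the Gram matrix of a row is
\[
 \Gamma=\alpha(S-S^*)+G-G^*,\qquad G=wT^{N+2}+\text{higher powers}.
\]
Assume that $w$ has no zeros. For $k\ge1$, let $K=(SG^{-1})^kS$. There is a
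unique difference operator $F=F^*$ such that $F-K=\theta T+\dots$ contains only
positive powers of $T$. By the construction in Statement \ref{st:net}, every
Gram entry is a rational function of finitely many values of $h$. Hence so is
$\theta$.

\begin{statement}
The flow $h_t=h(\theta-\theta_2)$ is a symmetry of (\ref{E}). It is induced by
$X_t=F\nabla X$.
\end{statement}
\begin{proof}
By the first part of Statement \ref{st:net}, it is enough to show that the
conditions defining an $N$-net are preserved to first order in $t$. This is
clear for $\br{o,X}=1$.

{\em The Moutard equation} reads $AX_2=BX$, where $A=T-h$ and $B=1-hT$. So
$A\Gamma_2A^*=B\Gamma B^*$. Also $ASA^*-BSB^*=\nabla Sh-hS\nabla=0$. Separating
the positive powers of $T$, we obtain
\begin{equation}\label{int}
 ASA^*=BSB^*,\qquad AG_2A^*=BGB^*,
\end{equation}
and therefore $AK_2A^*=BKB^*$. It follows that $AF_2A^*-BFB^*$ has no negative
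powers of $T$. Being symmetric, it reduces to its free term $h(\theta-\theta_2)$.
For $Y=X_2-X_1$, equation (\ref{M}) gives $\nabla X=B^*Y$ and $\nabla X_2=A^*Y$.
Hence $(AX_2-BX)_t=(AF_2A^*-BFB^*-h_t)Y=0$.

{\em Rows.} We have $\Gamma_t=F\nabla\Gamma-\Gamma\nabla F$. The term $S-S^*$
contributes zero. Since $K\nabla G=G\nabla K$, the contribution of $G$ is
$(F-K)\nabla G-G\nabla(F-K)$, which contains no powers below $T^{N+2}$. The
contribution of $G^*$ is its transpose. So (\ref{red}) is preserved for $i=1$.

{\em Columns.} Let $0\le l\le N+1$, and let $\Gamma^l$ have the entries
$\br{X(j,n_2+l),X(j',n_2)}$. Let $V_\pm$ be the product of the $l$ operators
$A^{-1}B$ leading from the row $n_2$ to the row $n_2+l$, expanded in
nonnegative powers of $T^{\pm1}$. Then
\[
 \Gamma^l=V_+(G+cS)+V_-(S^*-G^*)-\beta O,
\]
where $O_{jj'}=1$ if $j-j'+l$ is odd and $O_{jj'}=0$ otherwise. Indeed, both
sides solve (\ref{M}) in $(j,l)$, and they agree for $l=0$ and for $j=j'$.

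Mark the operators of the row $n_2+l$ by a prime, so that
$\Gamma^l_t=F'\nabla\Gamma^l-\Gamma^l\nabla F$. The matrix $O$ is annihilated by
$\nabla$ on both sides. By (\ref{int}), $K'\nabla V_+=V_+K\nabla$. Hence
$Z=V_+(G+cS)$ satisfies $K'\nabla Z=Z\nabla K$, and its contribution
$(F'-K')\nabla Z-Z\nabla(F-K)$ contains only positive powers of $T$. The same
argument, with $K^*$ and the transposed identities (\ref{int}), shows that the
term with $V_-$ contributes only negative powers. So the diagonal of
$\Gamma^l_t$ vanishes, and (\ref{red}) is preserved for $i=2$.
\end{proof}

For $N=1$, put $u=2\alpha/w$. Pairing with the basis $o,X,TX,T^2X$ shows that
$(uT^3+T^2-T-u)X=-\alpha(1+u)o$. Applying this relation to $\Gamma$ gives
\[
 2\alpha SG^{-1}=T^{-2}(1+uT)^{-1}(T+u)-1.
\]
Thus we recover the fractional Lax operator of \cite{A,AP1}. For $k=1$,
\[
 2\alpha F=u(n_1-1)T+1-u(n_1-1)u(n_1-2)+u(n_1-2)T^{-1}.
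\]
Up to a constant factor, $F\nabla$ is then the operator which generates the
discrete Sawada--Kotera flow in \cite{A}. The ansatz $F\nabla$ with $F=F^*$ is
taken from that paper.

%-------------------------------------------------------------------------------
\section{Concluding remarks}

Statement \ref{st:3D} does not contradict the observation of \cite{A} that
(\ref{dTz}) lies outside the classification of scalar 3D-consistent
quad-equations. In the consistent system, $h$ is attached to the faces of the
lattice, while the vertices carry the vector $X$. In terms of $X$, the equation,
its B\"acklund transformation and the superposition principle are all given by
the first order formula (\ref{V}).

Several questions remain open. As in \cite{A}, the continuous limit is
established for the equation, and we have not studied the convergence of
solutions. We have not proved that the flows of Section \ref{s:sym} are linearly
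independent or that they commute. It would also be useful to rewrite (\ref{E})
as a system of $N$ quad-equations for discrete counterparts of the fields
$H^{(j)}$.

\begin{thebibliography}{99}

\bibitem{A} V.E. Adler. On a discrete analog of the Tzitzeica equation.
arXiv:1103.5139.

\bibitem{AP1} V.E. Adler, V.V. Postnikov. Differential-difference equations
associated with the fractional Lax operators. arXiv:1107.2305.

\bibitem{AP2} V.E. Adler, V.V. Postnikov. On discrete integrable equations of
higher order. arXiv:1310.0981.

\bibitem{AFT} M. Arnold, D. Fuchs, S. Tabachnikov. A family of integrable
transformations of centroaffine polygons: geometrical aspects.
arXiv:2112.08124.

\bibitem{AN} C. Athorne, J.J.C. Nimmo. On the Moutard transformation for
integrable partial differential equations. {\em Inverse Problems} {\bf 7} (1991)
809--826.

\bibitem{BS} A.I. Bobenko, W.K. Schief. Affine spheres: discretization via
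duality relations. {\em Experiment. Math.} {\bf 8} (1999) 261--280.

\bibitem{BSu} A.I. Bobenko, Yu.B. Suris. {\em Discrete differential geometry:
integrable structure.} AMS, 2008.

\bibitem{D} A. Doliwa. The B-quadrilateral lattice, its transformations and the
algebro-geometric construction. arXiv:nlin/0601057.

\bibitem{FN} W. Fu, F.W. Nijhoff. On reductions of the discrete
Kadomtsev--Petviashvili-type equations. arXiv:1705.04819.

\bibitem{GHY} R. Garifullin, I. Habibullin, M. Yangubaeva. Affine and finite Lie
algebras and integrable Toda field equations on discrete space-time.
{\em SIGMA} {\bf 8} (2012) 062.

\bibitem{HK} I. Habibullin, A. Khakimova. Integrable boundary conditions for the
Hirota--Miwa equation and Lie algebras. arXiv:1906.06063.

\bibitem{MOP} A.V. Mikhailov, M.A. Olshanetsky, A.M. Perelomov. Two-dimensional
generalized Toda lattice. {\em Commun. Math. Phys.} {\bf 79} (1981) 473--488.

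\bibitem{MX} A.V. Mikhailov, P. Xenitidis. Second order integrability conditions
for difference equations. An integrable equation. arXiv:1305.4347.

\bibitem{NS} J.J.C. Nimmo, W.K. Schief. Superposition principles associated with
the Moutard transformation: an integrable discretization of a
$(2+1)$-dimensional sine-Gordon system. {\em Proc. R. Soc. Lond. A} {\bf 453}
(1997) 255--279.

\bibitem{RS} C. Rogers, W.K. Schief. {\em B\"acklund and Darboux
transformations.} Cambridge University Press, 2002.

\bibitem{X} P. Xenitidis. On consistent systems of difference equations.
arXiv:1906.03898.

\end{thebibliography}

\end{document}
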